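\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\def\IQ{\mathbb Q}
\def\IZ{\mathbb Z}
\def\IC{\mathbb C}
\def\IA{\mathbb A}
\def\IP{\mathbb P}
\def\Qbar{\overline{\IQ}}
\def\OO{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title[Siegel's lemma and Minkowski's theorem]{Siegel's lemma and Minkowski's theorem are independent over infinite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G50, 11H06, 11R04}
\keywords{Siegel fields, twisted heights, Hermite constants, Northcott property}

\begin{document}

\begin{abstract}
Gaudron and R\'emond call an algebraic extension of $\IQ$ a Siegel field if Siegel's lemma holds over it for all twisted heights. The integral form of the lemma, as in the work of Bombieri and Vaaler, needs a second condition, namely Minkowski's theorem for ideles. We show that neither condition implies the other. First we construct a Siegel field of infinite degree whose ring of integers has the Northcott property, and over which Minkowski's theorem therefore fails. Then we construct a field over which Minkowski's theorem holds with the optimal constant $1$, but which is not a Siegel field. The proofs rest on two lower bounds for heights in totally ramified extensions.
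\end{abstract}

\maketitle

\section{Introduction}
All number fields in this article lie in a fixed algebraic closure $\Qbar$ of $\IQ$. Given a place $v$ of a number field $K$, we normalise $|\cdot|_v$ so that it restricts to a standard absolute value on $\IQ$, and we put $n_v=[K_v:\IQ_v]/[K:\IQ]$. On vectors, $\|\cdot\|_v$ denotes the Hermitian norm if $v$ is infinite and the maximum norm if $v$ is finite. In the latter case $\OO_v$ is the valuation ring of $K_v$.

An adelic matrix $A=(A_v)_v\in\GL_n(\IA_K)$ defines a \emph{twisted height}. For a finite extension $K'/K$ and $0\neq z\in K'^n$ we set
\begin{equation*}
H_A(z)=\prod_v\prod_{w\mid v}\|A_vz\|_w^{n_w},\qquad |\det A|=\prod_v|\det A_v|_v^{n_v},
\end{equation*}
where $v$ and $w$ run over the places of $K$ and $K'$. These numbers do not change if we enlarge $K$ or $K'$. Nor does $H_A(z)$ change if we multiply $z$ by a non-zero scalar or conjugate it over $K$. We put $h_A=\log H_A$, and we drop the index when $A$ is the identity. There is a constant $C_A$ with
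\begin{equation}\label{eq:compare}
|h_A(z)-h(z)|\le C_A\qquad(0\ne z\in\Qbar^n).
\end{equation}
For a single number $\alpha$, the symbol $h(\alpha)$ means the usual logarithmic Weil height, so that $h(\alpha)\le h(\alpha,1)\le h(\alpha)+\frac12\log2$. Standard facts about heights can be found in \cite{BG}.

For an arbitrary field $L\subseteq\Qbar$, let $\GL_n(\IA_L)$ be the union of the groups $\GL_n(\IA_K)$ over the number fields $K\subseteq L$. An idele of $L$ is an element $a$ of $\GL_1(\IA_L)$, and we abbreviate $|\det a|$ to $|a|$.

\begin{definition}[Gaudron, R\'emond \cite{GR}]\label{def:main}
Let $L$ be a subfield of $\Qbar$.
\begin{itemize}
\item[(a)] The first minimum of $A\in\GL_n(\IA_L)$ and the $n$-th Hermite constant of $L$ are
$$\lambda_L(A)=\inf_{0\neq z\in L^n}H_A(z),\qquad \gamma_n(L)=\sup_{A\in\GL_n(\IA_L)}\frac{\lambda_L(A)^2}{|\det A|^{2/n}}.$$
We call $L$ a \emph{Siegel field} if $\gamma_n(L)<\infty$ for all $n$.
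\item[(b)] A \emph{section} of an idele $a$ is a non-zero algebraic number $\alpha$ with $|\alpha|_w\le|a_v|_v$ for all $v$ and all $w\mid v$. We write $c_1(L)$ for the infimum of those $c>0$ for which every idele $a$ of $L$ with $|a|>c$ has a section in $L$. If there is no such $c$, then $c_1(L)=\infty$.
\end{itemize}
\end{definition}

The product formula gives $c_1(L)\ge1$, and the finiteness of $c_1(L)$ is Minkowski's theorem over $L$.

The two parts of Definition \ref{def:main} are the two halves of the integral form of Siegel's lemma, which Bombieri and Vaaler \cite{BV} proved for number fields. This form asks for a constant $c=c(n,L)$ such that every $A\in\GL_n(\IA_L)$ admits a non-zero $z\in L^n$ with
\begin{equation}\label{eq:BV}
\|A_vz\|_w\le1\quad(w\text{ finite}),\qquad \|A_vz\|_w\le c\,|\det A|^{1/n}\quad(w\text{ infinite}).
\end{equation}
It holds for all $n$ exactly when $L$ is a Siegel field and $c_1(L)<\infty$ (see \cite{GR,Ga}). Indeed, the first condition provides a line of small height, and the second provides a well-scaled vector on it. For the converse, take the product over the places in \eqref{eq:BV}, and consider the case $n=1$.

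In the basic examples the two conditions hold or fail together. For a number field, all these constants are bounded in terms of $n$ and the root discriminant, so both conditions hold for a union of number fields of bounded root discriminant. Roy and Thunder \cite{RT} and Zhang \cite{Zh} proved that $\Qbar$ is a Siegel field. In dimension two the result of \cite{RT} reads
\begin{equation}\label{eq:RT}
\gamma_2(\Qbar)\le2.
\end{equation}
Extracting roots shows that $c_1(\Qbar)=1$.

In the other direction, a subset of $\Qbar$ has the \emph{Northcott property}, or (N), if its subsets of bounded Weil height are finite \cite{BZ}. Gaudron and R\'emond \cite{GR} proved that a field of infinite degree with (N) is never a Siegel field. Such a field also has $c_1(L)=\infty$, by Proposition \ref{prop:basic} below. Their theory thus leads to the following question, of which, to our knowledge, neither half has been answered.

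\begin{question}\label{q}
Is $c_1(L)$ finite for every Siegel field $L$? Is every field with finite $c_1(L)$ a Siegel field?
\end{question}

We show that both answers are negative.

\begin{theorem}\label{thm:A}
There is a field $L\subseteq\Qbar$ of infinite degree such that $\gamma_n(L)\le6^{n-1}$ for all $n$, and such that the ring of integers $\OO_L$ has $(N)$. It is a Siegel field with $c_1(L)=\infty$.
\end{theorem}

\begin{theorem}\label{thm:B}
There is a field $L\subseteq\Qbar$ with $c_1(L)=1$ and $\gamma_2(L)=\infty$.
\end{theorem}

Theorem \ref{thm:A} also shows that the theorem of Gaudron and R\'emond on fields with (N) becomes false if (N) is assumed only for the integers. The closest earlier example we know is \cite[Exemple 4.6]{GR}, a field without (N) that has only finitely many integers of bounded house. Both of our fields are constructed for the purpose, and we do not decide whether a field such as $\IQ^{\mathrm{ab}}$ is a Siegel field.

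We begin with two elementary facts. The first is Hermite's inequality (compare \cite{GR}).

\begin{proposition}\label{prop:basic}
Let $L$ be a subfield of $\Qbar$.
\begin{itemize}
\item[(a)] We have $\gamma_n(L)\le\gamma_2(L)^{n-1}$ for all $n\ge2$.
\item[(b)] If $L$ has infinite degree and $\OO_L$ has $(N)$, then $c_1(L)=\infty$.
\end{itemize}
\end{proposition}

The main step towards Theorem \ref{thm:A} is to adjoin a short line without creating any new integer of small height.

\begin{theorem}\label{thm:step}
Let $K$ be a number field, let $A\in\GL_2(\IA_K)$, and let $T>0$. There is a number field $K'\supsetneq K$ such that $\lambda_{K'}(A)^2\le6|\det A|$ and $h(\beta)>T$ for all $\beta\in\OO_{K'}\setminus K$.
\end{theorem}

To iterate this step we need to make the set of adelic matrices countable. Let $\mathcal A_n(K)$ be the countable set of those $A\in\GL_n(\IA_K)$ whose components all lie in $\GL_n(K)$ and are almost all equal to the identity. A finite component in $\GL_n(\OO_v)$ can be replaced by the identity without changing any norm, and $K$ is dense in each $K_v$. So for every $A\in\GL_n(\IA_K)$ and $\varepsilon>0$ there is $A'\in\mathcal A_n(K)$ with
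\begin{equation}\label{eq:dense}
\sup_z|h_A(z)-h_{A'}(z)|\le\varepsilon,\qquad \bigl|\log|\det A|-\log|\det A'|\bigr|\le\varepsilon .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A} assuming Proposition \ref{prop:basic} and Theorem \ref{thm:step}]
Start with $K_1=\IQ$. Given $K_i$, we obtain $K_{i+1}$ by applying Theorem \ref{thm:step} with $T=i$ to a matrix from $\mathcal A_2(K_j)$, for some $j\le i$. By a diagonal enumeration we can arrange that every element of every $\mathcal A_2(K_j)$ is used at some stage.

The union $L$ of the $K_i$ has infinite degree, and \eqref{eq:dense} gives $\gamma_2(L)\le6$. An integer of $L$ of height at most $i$ lies in $K_i$. Hence $\OO_L$ has (N), by Northcott's theorem. The remaining assertions follow from Proposition \ref{prop:basic} and $\gamma_1(L)=1$.
\end{proof}

Let us compare Theorem \ref{thm:step} with the usual way of keeping small numbers out of an extension. Suppose $K'/K$ has degree $m$ and is totally ramified above a prime $q$ that is unramified in $K$. Silverman's inequality \cite{Si} bounds the height of a generator of $K'/K$ from below by about $(\log q)/(2m)$. Widmer \cite{Wi} builds fields with (N) by making this quantity large. We cannot do so, because the short line has bounded height and obeys the same inequality. This forces $(\log q)/m$ to stay bounded.

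Instead we keep $(\log q)/m$ close to $1/100$ and apply Silverman's determinant to many monomials at once. It follows that any two elements of $K'$ of bounded height satisfy one of finitely many polynomial relations, and that the list of relations does not depend on $m$. Finitely many local conditions then exclude new integers, and their cost in height disappears as $m\to\infty$.

For Theorem \ref{thm:B} we adjoin radicals in order to produce sections, and we need to know that this creates no short lines. The following inequality, which has no error term, serves this purpose.

\begin{theorem}\label{thm:radical}
Let $K$ be a number field, and let $K'=K(\theta)$ have degree $m\ge2$ over $K$, where $\theta^m=u\in K$. Suppose $\rho$ is an idele of $K$ with
$$|\rho_v|_v^m=|u|_v\quad(v\text{ infinite}),\qquad \OO_{K'}\otimes_{\OO_K}\OO_v=\OO_v[\theta/\rho_v]\quad(v\text{ finite}).$$
Let $A\in\GL_2(\IA_K)$ satisfy $|\det A|=1$. Then for every non-zero $z\in K'^2$ there are an integer $0\le k\le m/2$ and a non-zero $y\in K^2$ such that
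\begin{equation}\label{eq:radical}
h_A(z)\ge\Bigl(1-\frac{2k}m\Bigr)h_A(y)+k\Bigl(1-\frac km\Bigr)\log|\rho|.
\end{equation}
\end{theorem}

Here, and again in Lemma \ref{lem:det}, a generator of the ring of integers is chosen separately at each prime. Man, Technau, Widmer and Yatsyna \cite{MTWY} use this device to bound heights in composite rings.

\section{Proof of Proposition \ref{prop:basic}}
For (a) we may assume that $\gamma=\gamma_2(L)$ is finite. We prove by induction on $n$ that
$$\lambda_L(A)^n\le\gamma^{n(n-1)/2}|\det A|.$$
The case $n=1$ is the product formula. Let $n\ge2$ and $\varepsilon>0$, and put $\lambda=\lambda_L(A)$, which is positive by \eqref{eq:compare}.

We may multiply $A$ on the right by an element of $\GL_n(L)$, and we may multiply each $A_v$ on the left by an isometry. Hence we can assume that the first basis vector $e_1$ satisfies $H_A(e_1)\le(1+\varepsilon)\lambda$, and that
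$$A=\begin{pmatrix}a&*\\0&A'\end{pmatrix}$$
with an idele $a$. Then $|a|=H_A(e_1)$ and $|\det A|=|a||\det A'|$.

Let $0\neq y\in L^{n-1}$. Performing the same operations on $A'$, with $y$ as first basis vector, we find a plane in $L^n$ on which $H_A$ is given by a $2\times2$ matrix with determinant of modulus $|a|H_{A'}(y)$. Therefore $\lambda^2\le\gamma|a|H_{A'}(y)$. It follows that $\lambda\le(1+\varepsilon)\gamma\lambda_L(A')$. Since $\lambda\le|a|$, the induction hypothesis yields
$$\lambda^n\le|a|\,(1+\varepsilon)^{n-1}\gamma^{n-1}\gamma^{(n-1)(n-2)/2}|\det A'|=(1+\varepsilon)^{n-1}\gamma^{n(n-1)/2}|\det A|.$$
Letting $\varepsilon\to0$ proves (a).

For (b) suppose that $c_1(L)<c<\infty$, and let $0<\varepsilon<1$. Choose a number field $K\subset L$ and an infinite place $v_0$ of $K$. Put $a_{v_0}=\varepsilon$, put $a_v=2c$ at the other infinite places, and put $a_v=1$ at the finite places. Then $|a|=2c(\varepsilon/2c)^{n_{v_0}}$, and this exceeds $c$ if $[K:\IQ]$ is large enough.

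So $a$ has a section in $L$. It is a non-zero integer of height at most $\log 2c$ with a conjugate of modulus at most $\varepsilon$. As $\varepsilon$ is arbitrary, $\OO_L$ contains infinitely many elements of height at most $\log2c$. This contradicts (N). \qed

\section{Proof of Theorem \ref{thm:step}}
We say that $K'/K$ is \emph{totally ramified above $q$} if the rational prime $q$ is unramified in $K$ and each place of $K$ above $q$ is totally ramified in $K'$. The first lemma is a form of Silverman's determinant argument \cite{Si}.

\begin{lemma}\label{lem:det}
Let $K'/K$ be of degree $m$ and totally ramified above $q$. If the coordinates of $z\in K'^r$ are linearly independent over $K$, then
$$h(z)\ge\frac{(r-1)\log q}{2m}.$$
\end{lemma}
\begin{proof}
By linear independence there are $K$-embeddings $\sigma_1,\dots,\sigma_r$ of $K'$ into its Galois closure $M$ with $D=\det(\sigma_iz_j)\neq0$. At every place $w$ of $M$, Hadamard's inequality or the ultrametric inequality gives $|D|_w\le\prod_i\|\sigma_iz\|_w$.

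Now let $w\mid q$, and let $v$ be the place of $K$ below $w$. Then $K'\otimes_KK_v$ is a field with valuation ring $\OO_v[\pi]$, where $|\pi|=q^{-1/m}$. Each $\sigma_i$ extends to an isometric $K_v$-embedding of this field into $M_w$. Write $z_j=c\,g_j(\pi)$, where $c$ is a coordinate of $z$ of maximal absolute value and $g_j\in\OO_v[X]$. The polynomial $\det(g_j(X_i))$ is divisible by $\prod_{i<j}(X_i-X_j)$ in $\OO_v[X_1,\dots,X_r]$. Substituting $X_i=\sigma_i\pi$ gives
$$|D|_w\le q^{-\frac{r(r-1)}{2m}}\prod_i\|\sigma_iz\|_w.$$
The product formula for $D$ now shows that $0\le rh(z)-\frac{r(r-1)}{2m}\log q$.
\end{proof}

\begin{lemma}\label{lem:list}
Let $K$ be a number field and let $\delta,B>0$. There is a finite set $\mathcal R$ of irreducible polynomials in $K[X,Y]$ with the following property. If $K'/K$ has degree $m$ and is totally ramified above a prime $q\ge e^{\delta m}$, and if $\alpha,\beta\in K'$ have height at most $B$, then $R(\alpha,\beta)=0$ for some $R\in\mathcal R$.
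\end{lemma}
\begin{proof}
Fix a positive integer $s$ such that $C=2sB+\log s$ is smaller than $(s^2-1)\delta/2$. The vector $z=(\alpha^i\beta^j)_{0\le i,j<s}$ has $h(z)\le C$. By Lemma \ref{lem:det} its coordinates are linearly dependent over $K$. Hence the conjugates of $z$ over $K$ span a proper subspace $V$ of $\Qbar^{s^2}$, and $V$ is defined over $K$.

A Pl\"ucker vector of $V$ is an exterior product of fewer than $s^2$ conjugates of $z$, so its height is at most $s^2C$. By Northcott's theorem, $V$ belongs to a finite set of proper subspaces that depends only on $K$, $\delta$ and $B$. For each of them choose a non-zero linear form $(r_{ij})$ over $K$ vanishing on it. Let $\mathcal R$ consist of the irreducible factors of the polynomials $\sum r_{ij}X^iY^j$, taken up to scalars.
\end{proof}

Call an irreducible $R\in K[X,Y]$ \emph{trivial} if $R\in K[X]$, or if $R$ is a scalar multiple of $Y-b$ with $b\in K$.

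\begin{lemma}\label{lem:local}
Let $R\in K[X,Y]$ be irreducible and non-trivial. For infinitely many finite places $v$ there is a non-empty open set $U\subseteq K_v$ such that $R$ has no zero in $U\times\OO_v$.
\end{lemma}
\begin{proof}
As $\OO_v$ is compact, it is enough to find one $t\in K_v$ for which $R(t,Y)$ has no root in $\OO_v$.

Suppose $\deg_YR\ge2$. By Hilbert's irreducibility theorem there is $t\in K$ such that $R(t,Y)$ is irreducible of degree at least $2$. Its Galois group is transitive on the roots, so some element fixes none of them. By Chebotarev's theorem, $R(t,Y)$ has no root in $K_v$ for infinitely many $v$.

Otherwise $R=Q(X)Y-P(X)$, and $P/Q$ is not constant. So $P/Q$ has a pole in $\IP^1(\Qbar)$. This pole is $K_v$-rational for the infinitely many $v$ that split completely in its field of definition. Near the pole we find $t\in K_v$ with $Q(t)\ne0$ and $|P(t)/Q(t)|_v>1$.
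\end{proof}

From now on we fix $A\in\GL_2(\IA_K)$. Multiplying its infinite components by a positive real number, we may assume that $|\det A|=1$.

Let $F$ be a binary form over a finite extension of $K$, and let $w\mid v$ be a place of that extension. If $w$ is finite, let $\|F\|_{A,w}$ be the largest absolute value of a coefficient of $F\circ A_v^{-1}$. If $w$ is infinite, let it be the maximum of $|F\circ A_v^{-1}|$ on the unit sphere of $\IC^2$. For $z\neq0$, the linear form $\ell_z=\det(z,\cdot)$ has $\|\ell_z\|_{A,w}=\|A_vz\|_w/|\det A_v|_v$. Therefore
\begin{equation}\label{eq:linear}
\prod_w\|\ell_z\|_{A,w}^{n_w}=H_A(z).
\end{equation}
Let $V_m$ be the space of binary forms of degree $m$ over $K$. Let $\Lambda_m\subset V_m$ be the $\OO_K$-lattice defined by $\|F\|_{A,v}\le1$ for all finite $v$.

\begin{lemma}\label{lem:basis}
Suppose $z_1,z_2\in\Qbar^2$ are linearly independent and $H_A(z_1),H_A(z_2)\le\kappa$. Then there is a constant $C$ such that, for every $m\ge1$, the lattice $\Lambda_m$ contains a $\IQ$-basis of $V_m$ whose elements have norm at most $C\kappa^m$ at each infinite place.
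\end{lemma}
\begin{proof}
Let $M$ be generated over $K$ by the coordinates of $z_1$ and $z_2$. The forms $G_j=\ell_{z_1}^j\ell_{z_2}^{m-j}$, for $0\le j\le m$, are an $M$-basis of $V_m\otimes_KM$. By \eqref{eq:linear} we have $\prod_w\|G_j\|_{A,w}^{n_w}\le\kappa^m$.

Since $M$ is a number field, $c_1(M)$ is finite. After multiplying each $G_j$ by a non-zero element of $M$, we may therefore assume that its norm is at most $1$ at the finite places and at most $2c_1(M)\kappa^m$ at the infinite places.

Fix a $\IZ$-basis $(\omega_i)$ of $\OO_M$. The forms $\Tr_{M/K}(\omega_iG_j)$ lie in $\Lambda_m$ and span $V_m$ over $\IQ$. Their norms at the infinite places are at most $C\kappa^m$, where $C$ depends only on $M$ and the $\omega_i$.
\end{proof}

We now construct the extension. As in the work of Fekete and Szeg\H{o} \cite{FS}, the defining polynomial is found by rounding with respect to a basis of small polynomials.

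\begin{proof}[Proof of Theorem \ref{thm:step}]
Put $\kappa=\sqrt{2.1}$ and $\delta=1/100$. By \eqref{eq:RT} there is a non-zero $z_1\in\Qbar^2$ with $H_A(z_1)\le\kappa$.

If $z_1$ is proportional to a vector in $K^2$, take $K'=K(\sqrt q)$ for a large prime $q$. Lemma \ref{lem:det} gives $h(\beta,1)\ge\frac14\log q$ for all $\beta\in K'\setminus K$, and we are done. Otherwise some conjugate $z_2$ of $z_1$ over $K$ is not proportional to $z_1$. Then Lemma \ref{lem:basis} applies, and we let $C$ be the constant it provides.

\emph{The local conditions.} Let $\mathcal R$ be given by Lemma \ref{lem:list} with
$$B=\max\{T,\tfrac12\log6+C_A\},$$
and let $R_1,\dots,R_r$ be its non-trivial members. By Lemma \ref{lem:local} we can choose distinct finite places $v_1,\dots,v_r$ with $A_{v_i}\in\GL_2(\OO_{v_i})$, and non-empty open sets $U_i\subseteq K_{v_i}$, such that $R_i$ has no zero in $U_i\times\OO_{v_i}$.

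Pick $t_i\in U_i$. Choose a basis $\mu_i,\nu_i$ of the linear forms over $\OO_{v_i}$ with $\mu_i(t_i,1)=0$. Then $\mu_i/\nu_i$ is a coordinate on $\IP^1(K_{v_i})$ that vanishes at $(t_i:1)$. Fix a positive integer $N$, divisible by the primes below the $v_i$, such that for each $i$ every point with $\mu_i/\nu_i\in N\OO_{v_i}$ has the form $(t:1)$ with $t\in U_i$. By Hensel's lemma, a form $F$ of any degree $m\geq 1$ with
\begin{equation}\label{eq:cong1}
F\equiv\mu_i\nu_i^{m-1}\pmod{N\OO_{v_i}}\qquad(1\le i\le r)
\end{equation}
has a zero $(t:1)$ with $t\in U_i$, for each $i$. None of these choices depends on $m$.

\emph{The polynomial.} Let $m$ be large, and choose a prime $q$ with $e^{\delta m}\le q\le2e^{\delta m}$. Then $q\nmid N$, the prime $q$ is unramified in $K$, and $A_v\in\GL_2(\OO_v)$ for all $v\mid q$. At these places and at the $v_i$, the completion of $\Lambda_m$ consists of all forms with integral coefficients. By the Chinese remainder theorem there is $F\in\Lambda_m$ that satisfies \eqref{eq:cong1} and
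\begin{equation}\label{eq:cong2}
F\equiv X^m-qY^m\pmod{q^2\OO_v}\qquad(v\mid q).
\end{equation}
Both conditions depend only on the class of $F$ modulo $Nq^2\Lambda_m$. Expand $F/(Nq^2)$ in the basis from Lemma \ref{lem:basis}, and replace the coefficients by their fractional parts. In this way we can arrange that
\begin{equation}\label{eq:size}
\|F\|_{A,v}\le Nq^2[K:\IQ](m+1)C\kappa^m\qquad(v\text{ infinite}).
\end{equation}
By \eqref{eq:cong2}, the polynomial $F(X,1)$ is a unit times an Eisenstein polynomial of degree $m$ at each $v\mid q$. Let $\alpha$ be one of its roots and put $K'=K(\alpha)$. Then $K'/K$ has degree $m$ and is totally ramified above $q$.

\emph{The short line.} Write $F=f\prod_j\ell_{(\alpha_j,1)}$, where $f\in K^\times$ and the $\alpha_j$ are the conjugates of $\alpha$ over $K$. Consider
$$|f|_w\prod_j\|\ell_{(\alpha_j,1)}\|_{A,w}$$
at a place $w$ of the splitting field. If $w$ is finite, this equals $\|F\|_{A,w}\le1$ by Gauss's lemma. If $w$ is infinite, it is at most $e^{m/2}\|F\|_{A,w}$. Indeed, for a linear form $\ell$ of norm $1$, the mean of $\log|\ell|$ over the unit sphere of $\IC^2$ is $\frac12\int_0^1\log t\,dt=-\frac12$.

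We take the weighted product over all $w$ and use \eqref{eq:linear} and \eqref{eq:size}. This gives
$$H_A(\alpha,1)^m\le e^{m/2}Nq^2[K:\IQ](m+1)C\kappa^m.$$
Hence $H_A(\alpha,1)^2\le(1+o(1))\kappa^2e^{1+4\delta}$ as $m\to\infty$. Since $2.1\,e^{1.04}<5.95$, we have $H_A(\alpha,1)^2\le6$ for large $m$. This is the first assertion of the theorem. By \eqref{eq:compare} it also shows that $h(\alpha)\le B$.

\emph{The integers.} Let $\beta\in\OO_{K'}$ with $h(\beta)\le T$. By Lemma \ref{lem:list} we have $R(\alpha,\beta)=0$ for some $R\in\mathcal R$.

Suppose $R=R_i$. By \eqref{eq:cong1}, the irreducible polynomial $F(X,1)$ has a root $t\in U_i$. So there is a $K$-embedding $K'\to K_{v_i}$ sending $\alpha$ to $t$. It sends $\beta$ into $\OO_{v_i}$, which contradicts the choice of $U_i$.

Thus $R$ is trivial. For large $m$ it cannot lie in $K[X]$, because $\alpha$ has degree $m$ over $K$. So $R$ is a multiple of some $Y-b$, and $\beta=b\in K$.
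\end{proof}

\section{Proof of Theorem \ref{thm:radical}}
Consider pairs $s=(s_1,s_2)$ of polynomials over $K$ of degree at most $m/2$. They form a $K$-vector space of dimension greater than $m$, so some non-zero pair satisfies
$$s_1(\theta)z_2-s_2(\theta)z_1=0.$$
Choose one for which $k=\max\{\deg s_1,\deg s_2\}$ is minimal. No non-zero polynomial over $K$ of degree less than $m$ vanishes at $\theta$. Hence $s_1$ and $s_2$ are coprime, and $s(\theta)$ is a non-zero multiple of $z$. We may assume that $z=s(\theta)$.

Let $y\in K^2\setminus\{0\}$ be the coefficient of $X^k$ in $s$. If $k=0$, then $z=y$ and \eqref{eq:radical} is an equality. So assume $k\ge1$. We write $\Res(s)$ for the $2k\times2k$ Sylvester determinant of $s_1$ and $s_2$, both taken with formal degree $k$. It is non-zero, because $s_1,s_2$ are coprime and $y\neq0$. For a $2\times2$ matrix $G$ and a scalar $b$ we have
\begin{equation}\label{eq:res}
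\Res\bigl(G\,s(bX)\bigr)=(\det G)^k\,b^{k^2}\Res(s).
\end{equation}

Fix a place $v$ of $K$, and put $\vartheta=\theta/\rho_v\in K'\otimes_KK_v$. Choose a linear isometry $W$ of $K_v^2$ such that the second coordinate of $WA_vy$ vanishes, and set
$$t(X)=(t_1(X),t_2(X))=WA_v\,s(\rho_vX).$$
Then $\deg t_2<k$, while $t_1$ has degree $k$ and a leading coefficient $c$ with $|c|_v=|\rho_v|_v^k\|A_vy\|_v$.

Let $S_i$ be the matrix of multiplication by $t_i(\vartheta)$ with respect to the basis $1,\vartheta,\dots,\vartheta^{m-1}$. Let $D$ be the minor of the $m\times2m$ matrix $(S_1\ S_2)$ formed by the first $m-k$ columns of $S_1$ and the first $k$ columns of $S_2$. These columns list the coefficients of the polynomials
$$X^it_1\quad(0\le i<m-k),\qquad X^it_2\quad(0\le i<k),$$
since all of them have degree less than $m$. The $2k$ polynomials with $i<k$ have degree less than $2k$ and give the Sylvester matrix of $t$. The others have degrees $2k,\dots,m-1$ and leading coefficient $c$. Therefore $D=\pm c^{m-2k}\Res(t)$, and \eqref{eq:res} gives
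\begin{equation}\label{eq:D}
|D|_v=\|A_vy\|_v^{m-2k}\,|\rho_v|_v^{k(m-k)}\,|\det A_v|_v^k\,|\Res(s)|_v .
\end{equation}

Next we claim that
\begin{equation}\label{eq:Dupper}
|D|_v\le\prod_\sigma\|t(\sigma\vartheta)\|_v=\prod_{w\mid v}\|A_vz\|_w^{[K'_w:K_v]},
\end{equation}
where $\sigma$ runs over the $m$ homomorphisms of $K_v$-algebras from $K'\otimes_KK_v$ to $\overline{K_v}$. The equality holds because $t(\vartheta)=WA_vz$.

Suppose $v$ is finite. By hypothesis $\OO_v[\vartheta]$ is a product of discrete valuation rings. So the fractional ideal generated by $t_1(\vartheta)$ and $t_2(\vartheta)$ has a single generator $g$, and $|\sigma g|_v=\|t(\sigma\vartheta)\|_v$ for all $\sigma$. The matrix $(S_1\ S_2)$ is the matrix of multiplication by $g$ times a matrix with entries in $\OO_v$. Hence $|D|_v\le\prod_\sigma|\sigma g|_v$, as claimed.

Suppose $v$ is infinite. Then $\vartheta^m$ is a scalar of modulus $1$, so multiplication by $\vartheta$ has a unitary matrix, with eigenvalues $\sigma\vartheta$. A single unitary matrix therefore diagonalises both $S_1$ and $S_2$. By the Cauchy--Binet formula,
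$$|D|_v^2\le\det(S_1S_1^*+S_2S_2^*)=\prod_\sigma\bigl(|t_1(\sigma\vartheta)|_v^2+|t_2(\sigma\vartheta)|_v^2\bigr).$$
This proves \eqref{eq:Dupper}.

Finally we combine \eqref{eq:D} and \eqref{eq:Dupper}, raise to the power $n_v$, and multiply over all $v$. We have $n_v[K'_w:K_v]=mn_w$. The factor $\Res(s)$ disappears by the product formula, and $|\det A|=1$. What remains is
$$H_A(y)^{m-2k}|\rho|^{k(m-k)}\le H_A(z)^m,$$
which is \eqref{eq:radical}. \qed

\section{Proof of Theorem \ref{thm:B}}
Let $K$ be a number field and let $\mathcal F$ be a finite subset of $\GL_2(\IA_K)$. We say that an extension $K'/K$ \emph{preserves} $\mathcal F$ if $\lambda_{K'}(A)=\lambda_K(A)$ for all $A\in\mathcal F$. We shall alternate between two kinds of such extensions. The first kind supplies sections.

\begin{lemma}\label{lem:section}
Let $a$ be an idele of $K$ with $|a|>1$. There is a finite extension $K'/K$ that preserves $\mathcal F$ and contains a section of $a$.
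\end{lemma}
\begin{proof}
Put $d=[K:\IQ]$ and $\varepsilon=\log|a|$. Let $\mathfrak a$ be the fractional ideal with $\mathfrak a\OO_v=a_v\OO_v$ for all finite $v$. Let $m$ be a large prime, so that in particular $m$ is unramified in $K$. By the prime ideal theorem for ideal classes there is a prime ideal $\mathfrak p$ such that $\mathfrak p\mathfrak a^m$ is principal and
$$e^{\varepsilon dm/2}\le N\mathfrak p\le2e^{\varepsilon dm/2}.$$
Since $N\mathfrak p>m^d$, we have $\mathfrak p\nmid m$. Let $u$ be a generator of $m\mathfrak p\mathfrak a^m$. The product formula gives
$$\sum_{v\mid\infty}n_v\log|u/a_v^m|_v=\log m+\frac{\log N\mathfrak p}d-\varepsilon m\le\log 2m-\frac{\varepsilon m}2.$$
By Dirichlet's unit theorem we can choose $u$ so that each $\log|u/a_v^m|_v$ with $v\mid\infty$ differs from this weighted mean by a bounded amount, where the bound depends only on $K$. For large $m$ we then have $|u|_v\le|a_v|_v^m$ at all places. So $\theta=u^{1/m}$ is a section of $a$. We put $K'=K(\theta)$.

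Let $v$ be finite. If $v\mid m\mathfrak p$, then $X^m-u/a_v^m$ is an Eisenstein polynomial over $\OO_v$. Otherwise its discriminant is a unit. It follows that $[K':K]=m$, and that $\OO_{K'}\otimes_{\OO_K}\OO_v=\OO_v[\theta/a_v]$ in both cases. Hence Theorem \ref{thm:radical} applies with $\rho_v=a_v$ at the finite places and $\rho_v=|u|_v^{1/m}$ at the infinite places. By the product formula,
$$\log|\rho|=\frac1m\Bigl(\log m+\frac{\log N\mathfrak p}d\Bigr)\ge\frac\varepsilon2 .$$

Let $A\in\mathcal F$. After scaling we may assume $|\det A|=1$. For every non-zero $z\in K'^2$, inequality \eqref{eq:radical} provides $0\le k\le m/2$ with
$$h_A(z)\ge\Bigl(1-\frac{2k}m\Bigr)\log\lambda_K(A)+\frac{k\varepsilon}4 .$$
The right-hand side is at least $\log\lambda_K(A)$ as soon as $\varepsilon m\ge8\log\lambda_K(A)$. Since $\mathcal F$ is finite, $K'$ preserves $\mathcal F$ for all large $m$.
\end{proof}

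The second kind of extension supplies a plane without short lines.

\begin{lemma}\label{lem:plane}
Let $T>0$. There are a quadratic extension $K'/K$ that preserves $\mathcal F$ and a matrix $A'\in\GL_2(\IA_{K'})$ with $\lambda_{K'}(A')^2\ge T|\det A'|$.
\end{lemma}
\begin{proof}
Fix an odd prime $p\ge T$, and let $q\ge p^4$ be a large prime that is unramified in $K$. Choose $g\in\OO_K$ with $g\equiv q\pmod{q^2}$ that is a non-square modulo every prime above $p$. Put $\xi=\sqrt g$ and $K'=K(\xi)$. This extension is totally ramified above $q$. By Lemma \ref{lem:det},
\begin{equation}\label{eq:new}
H(z)\ge q^{1/4}
\end{equation}
for every $z\in K'^2$ that is not proportional to a vector in $K^2$. In view of \eqref{eq:compare}, the extension preserves $\mathcal F$ if $q$ is large enough.

For $w\mid p$ define
$$A'_w(z_1,z_2)=\Bigl(z_1,\frac{z_2-\xi z_1}p\Bigr),$$
and let $A'_w$ be the identity at all other places. Then $|\det A'|=p$. The inverse of $A'_w$ is integral for $w\mid p$, so $H_{A'}\ge H$. Thus $H_{A'}(z)\ge p$ for the vectors in \eqref{eq:new}.

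Now let $0\ne z\in K^2$ and $w\mid p$. The residues of $1$ and $\xi$ at $w$ are linearly independent over the residue field of $K$. Hence $|z_2-\xi z_1|_w=\|z\|_w$, and so $H_{A'}(z)=pH(z)\ge p$. Altogether $\lambda_{K'}(A')^2\ge p^2\ge T|\det A'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Start with $K_1=\IQ$ and $\mathcal F_1=\emptyset$. At stage $i$ take an idele $a\in\mathcal A_1(K_j)$ with $j\le i$ and $|a|>1$. First apply Lemma \ref{lem:section} to $K_i$, $\mathcal F_i$ and $a$. Then apply Lemma \ref{lem:plane} to the resulting field, with the same set $\mathcal F_i$ and with $T=i$. This gives a number field $K_{i+1}$ that preserves $\mathcal F_i$ and contains a section of $a$. It also gives a matrix $A^{(i)}$ over $K_{i+1}$ with
$$\lambda_{K_{i+1}}(A^{(i)})^2\ge i\,|\det A^{(i)}|.$$
Put $\mathcal F_{i+1}=\mathcal F_i\cup\{A^{(i)}\}$. By a diagonal enumeration we arrange that every $a\in\mathcal A_1(K_j)$ with $|a|>1$ is treated, for every $j$. Let $L$ be the union of the $K_i$.

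Let $a$ be an idele of $L$ with $|a|>1$. It is defined over some $K_j$. Since $K_j$ is dense in its completions, there is $a'\in\mathcal A_1(K_j)$ with $|a'|>1$ and $|a'_v|_v\le|a_v|_v$ for all $v$. The section of $a'$ that we have adjoined is also a section of $a$. Hence $c_1(L)=1$.

All stages after the $i$-th preserve $A^{(i)}$. Therefore $\lambda_L(A^{(i)})=\lambda_{K_{i+1}}(A^{(i)})$, and $\gamma_2(L)\ge i$ for every $i$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.
\bibitem{BV} E.~Bombieri and J.~Vaaler, \emph{On Siegel's lemma}, Invent. Math. \textbf{73} (1983), 11--32.
\bibitem{BZ} E.~Bombieri and U.~Zannier, \emph{A note on heights in certain infinite extensions of $\IQ$}, Rend. Mat. Acc. Lincei (9) \textbf{12} (2001), 5--14.
\bibitem{FS} M.~Fekete and G.~Szeg\H{o}, \emph{On algebraic equations with integral coefficients whose roots belong to a given point set}, Math. Z. \textbf{63} (1955), 158--172.
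\bibitem{Ga} \'E.~Gaudron, \emph{Minima and slopes of rigid adelic spaces}, in: Arakelov Geometry and Diophantine Applications, Lecture Notes in Math. \textbf{2276}, Springer, 2021.
\bibitem{GR} \'E.~Gaudron and G.~R\'emond, \emph{Corps de Siegel}, J. Reine Angew. Math. \textbf{726} (2017), 187--247.
\bibitem{MTWY} S.~H.~Man, N.~Technau, M.~Widmer and P.~Yatsyna, \emph{Height lower bounds for elements of highly composite rings}, arXiv:2608.11904 (2026).
\bibitem{RT} D.~Roy and J.~L.~Thunder, \emph{An absolute Siegel's lemma}, J. Reine Angew. Math. \textbf{476} (1996), 1--26.
\bibitem{Si} J.~H.~Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.
\bibitem{Wi} M.~Widmer, \emph{On certain infinite extensions of the rationals with Northcott property}, Monatsh. Math. \textbf{162} (2011), 341--353.
\bibitem{Zh} S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.
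\end{thebibliography}

\end{document}
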